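\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{definition}{Definition}

\numberwithin{theorem}{section}
\numberwithin{Remark}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Lifts}{\widetilde{\mathrm{Homeo}}_0(\T^2)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\wt}{\widetilde}

\title[Rotation Segments and Rational Polygons]{On the Instability of Rotation Segments via Rational Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addas-Zanata and Liu proved that if the rotation set of a non-wandering torus
homeomorphism is a segment joining the origin to a totally irrational point,
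then an arbitrarily small $C^0$-perturbation puts the whole segment, except
possibly the origin, in the interior of the new rotation set. We give a short
elementary proof, which does not use the non-wandering hypothesis. We show that
every rotation set is contained in a rational polygon which is the rotation set
of a nearby homeomorphism. The theorem follows, because the boundary of such a
polygon contains no totally irrational point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The rotation set of Misiurewicz and Ziemian~\cite{MZ} records the asymptotic
velocities of the orbits of a torus homeomorphism homotopic to the identity. It
is a compact convex subset of the plane, and a basic problem is to understand how
it reacts to perturbations. Addas-Zanata~\cite{AZ} showed that if it has a
non-rational extremal point, then arbitrarily small $C^0$-perturbations create
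new rotation vectors. On the other hand, for an open and dense set of
homeomorphisms it is a polygon with rational vertices. This is due to
Passeggi~\cite{Passeggi}, and to Guih\'eneuf and Koropecki~\cite{GK} in the
area-preserving case.

Our subject is the following theorem, the main $C^0$ result of Addas-Zanata and
Liu~\cite{AL}. The notation is recalled in Section~\ref{preliminary}.

\begin{theorem}[Theorem 1.1 of~\cite{AL}]\label{main}
Suppose that $\wt f\in\Lifts$ lifts a non-wandering homeomorphism, and that
$\rho(\wt f)$ is the segment joining $(0,0)$ to a totally irrational point
$(\alpha,\beta)$. Then for every $\varepsilon>0$ one can find $\wt g\in\Lifts$
with $\dist_{C^0}(\wt g,\wt f)<\varepsilon$ and
\[
\rho(\wt f)\setminus\{(0,0)\}\subset\Int\rho(\wt g).
\]
In particular, $\rho(\wt g)$ has non-empty interior.
\end{theorem}

The argument in~\cite{AL}, the only earlier proof that we know, has two cases,
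according to whether the deviations along $(\alpha,\beta)$ are bounded. It relies
on the result of~\cite{AZ}, on Atkinson's recurrence theorem~\cite{Atkinson}, on
the boundedness of deviations perpendicular to the segment~\cite{ST}, on
J\"ager's semi-conjugacy theorem~\cite{Jager}, and on a fixed point theorem of
Franks~\cite{Franks}. We need none of these. The only result from dynamics that
we quote is the convexity of the rotation set.

The simplification comes from proving a statement about all homeomorphisms. By a
\emph{rational polygon} we mean the convex hull of a non-empty finite subset of
$\Q^2$, so points and segments are allowed.

\begin{theorem}\label{polygon}
For every $\wt f\in\Lifts$ and every $\varepsilon>0$, there is $\wt g\in\Lifts$
with $\dist_{C^0}(\wt g,\wt f)<\varepsilon$ such that $\rho(\wt g)$ is a rational
polygon containing $\rho(\wt f)$.
\end{theorem}

A totally irrational point of a rational polygon cannot lie on its boundary, and
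Theorem~\ref{main} follows at once. Thus we never have to decide on which side of
the segment a given new rotation vector falls, which is the difficulty addressed
in~\cite{AL}.

\begin{Remark}
We obtain $g=h\circ f$, where $h$ is an area-preserving $C^\infty$
diffeomorphism. So if $f$ preserves area, then so does $g$, as in Remark~1.1
of~\cite{AL}. The other theorems in the introduction of~\cite{AL} concern special
classes of diffeomorphisms, and are not discussed here.
\end{Remark}

The ingredients of the proof are classical. Cutting a path in a finite graph into
short loops is the way Ziemian~\cite{Ziemian} describes the rotation set of a
subshift of finite type as a polytope. Coverings by small boxes were used by
Polotzek, Padberg-Gehle and J\"ager~\cite{PPJ} to approximate rotation sets from
outside. Closing pseudo-orbits to create rotation vectors is the method
of~\cite{AZ}, \cite{GK} and~\cite{AL}. The closest argument to ours is in
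Section~3 of~\cite{GK}, where pseudo-orbits are cut into almost closed pieces in
order to bound their deviations, assuming that the rotation set cannot grow under
perturbation. What we add is that, with no assumption on $f$, the short loops of
a fixed grid span a polygon which both contains $\rho(\wt f)$ and is realized by
a single perturbation. This inclusion is not provided by the density theorems
of~\cite{Passeggi} and~\cite{GK}, since a rotation segment may shrink under
perturbation.

The paper is organised as follows. Section~\ref{preliminary} contains the
notation and a standard lemma on moving points. In Section~\ref{outer}, we define
the polygon and show that it contains $\rho(\wt f)$. In Section~\ref{realizing},
we construct the perturbation and prove both theorems.

\section{Preliminaries and Earlier Results}\label{preliminary}

\subsection{The Rotation Set}\hfill\\

Let $\pi:\R^2\to\T^2=\R^2/\Z^2$ be the projection. We write $\Lifts$ for the set
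of lifts of torus homeomorphisms homotopic to the identity. These are exactly the
homeomorphisms of $\R^2$ which commute with the integer translations. Removing a
tilde from a map or a point means projecting it to $\T^2$. We use the Euclidean
norm, and put $\dist_{C^0}(\wt f,\wt g)=\sup_{\wt z}\|\wt f(\wt z)-\wt g(\wt z)\|$.
A point $(\alpha,\beta)$ is \emph{totally irrational} if $1,\alpha,\beta$ are
linearly independent over $\Q$.

The \emph{rotation set} $\rho(\wt f)$ consists of all limits
\[
\lim_{k\to\infty}\frac{\wt f^{n_k}(\wt z_k)-\wt z_k}{n_k},
\qquad \wt z_k\in\R^2,\quad n_k\to\infty .
\]
For example, if $\wt f^n(\wt z)=\wt z+p$ with $n\geq1$ and $p\in\Z^2$, then
$p/n\in\rho(\wt f)$.

\begin{theorem}[Theorem 3.4 of~\cite{MZ}]\label{convex}
For every $\wt f\in\Lifts$, the set $\rho(\wt f)$ is convex.
\end{theorem}

\subsection{Moving Finitely Many Points}\hfill\\

The next fact is well known, and we include its proof.

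\begin{lemma}\label{moving}
Let $U\subset\R^2$ be open and connected, and let $(a_1,\dots,a_k)$ and
$(b_1,\dots,b_k)$ each be a list of distinct points of $U$. Then some
area-preserving $C^\infty$ diffeomorphism of $U$, equal to the identity outside a
compact subset of $U$, sends $a_i$ to $b_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $k=1$. If the closed disk with diameter $[a_1,b_1]$ lies in $U$, rotate each
circle concentric with it by an angle depending smoothly on the radius: a half
turn on the disk, and zero outside a slightly larger closed disk in $U$. In
general, join $a_1$ to $b_1$ by a path in $U$, subdivide it finely, and compose
finitely many such maps.

For $k>1$, take by induction a map $h$ with $h(a_i)=b_i$ for $i<k$. Then compose
it with a map sending $h(a_k)$ to $b_k$, given by the case $k=1$ in the connected
open set $U\setminus\{b_1,\dots,b_{k-1}\}$.
\end{proof}

\section{A Rational Polygon Containing the Rotation Set}\label{outer}

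Fix $\wt f\in\Lifts$ and an integer $N\geq2$. Let $\Gamma$ be the grid of points
of $\R^2$ with at least one coordinate in $\frac1N\Z$. The components of
$\R^2\setminus\Gamma$ are open squares of side $1/N$, which we call \emph{cells}.
There are $N^2$ cells up to integer translation.

\begin{definition}
A \emph{chain} of length $n\geq0$ is a sequence of cells $(Q_0,\dots,Q_n)$ such
that $\wt f(Q_i)\cap Q_{i+1}\neq\emptyset$ for $0\leq i<n$. Its
\emph{displacement} is the vector $d$ with $Q_n=Q_0+d$. The chain is a
\emph{short loop} if $1\leq n\leq N^2$ and $d\in\Z^2$, and then $d/n$ is called
its \emph{rotation vector}. Let $V$ be the set of rotation vectors of short
loops, and let $P$ be the convex hull of $V$.
\end{definition}

Put $L=\max_{\wt z}\|\wt f(\wt z)-\wt z\|+\sqrt2$. Consecutive cells of a chain
have centres at most $L$ apart, so
\begin{equation}\label{speed}
\|d\|\leq nL .
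\end{equation}
Hence $V$ is a finite subset of $\Q^2$, and $\|u\|\leq L$ for all $u\in P$. The
image of a cell is open and so meets some cell, which shows that there are chains
of every length. By the pigeonhole principle, every chain of length at least
$N^2$ contains a short loop $(Q_i,\dots,Q_j)$ with $0\leq i<j\leq N^2$. So $V$ is
non-empty, and $P$ is a rational polygon.

\begin{lemma}\label{erasing}
With $C=2N^2L+\sqrt2$, we have
\begin{equation}\label{deviation}
\dist\big(\wt f^n(\wt z)-\wt z,\;nP\big)\leq C
\qquad\text{for all }\wt z\in\R^2\text{ and }n\geq1 .
\end{equation}
In particular, $\rho(\wt f)\subset P$.
\end{lemma}

\begin{proof}
We first show, by induction on $n$, that the displacement $d$ of a chain
$(Q_0,\dots,Q_n)$ lies within $2N^2L$ of $nP$. If $n<N^2$, then $d$ and all
points of $nP$ have norm at most $N^2L$, by~\eqref{speed}. If $n\geq N^2$, the
chain contains a short loop $(Q_i,\dots,Q_j)$, whose displacement $p\in\Z^2$
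belongs to $mP$, where $m=j-i$. Erase this loop. Since $\wt f$ commutes with the
translation by $p$, the sequence
\[
(Q_0,\dots,Q_i,\;Q_{j+1}-p,\dots,Q_n-p)
\]
is a chain, of length $n-m$ and displacement $d-p$. By induction, $d-p$ lies
within $2N^2L$ of $(n-m)P$. As $P$ is convex, $(n-m)P+mP\subset nP$, and the
claim follows.

If the points $\wt z,\wt f(\wt z),\dots,\wt f^n(\wt z)$ avoid $\Gamma$, the cells
containing them form a chain, whose displacement differs from
$\wt f^n(\wt z)-\wt z$ by at most $\sqrt2$. So~\eqref{deviation} holds outside
the nowhere dense set $\bigcup_{i=0}^n\wt f^{-i}(\Gamma)$, and hence everywhere
by continuity. Dividing by $n$ and letting $n\to\infty$ gives
$\rho(\wt f)\subset P$.
\end{proof}

\section{Perturbations Realizing the Polygon}\label{realizing}

\subsection{Closing the Short Loops}

\begin{proof}[Proof of Theorem~\ref{polygon}]
Take $N\geq2$ with $\sqrt2/N<\varepsilon$, and let $V$ and $P$ be as in
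Section~\ref{outer}. For each $v\in V$, choose a short loop
$(Q^v_0,\dots,Q^v_{n_v})$ with rotation vector $v$, and points
\[
\wt z^{\,v}_i\in Q^v_i\cap\wt f^{-1}(Q^v_{i+1}),\qquad 0\leq i<n_v .
\]
These finitely many sets are open and non-empty, so we can arrange that the
projections $z^v_i\in\T^2$ are distinct for distinct pairs $(v,i)$. Put
$\wt z^{\,v}_{n_v}=\wt z^{\,v}_0+n_vv$, which is an integer translate of
$\wt z^{\,v}_0$ lying in $Q^v_{n_v}$.

As $(v,i)$ ranges over the pairs with $0\leq i<n_v$, the points $f(z^v_i)$ are
distinct, and so are the points $z^v_{i+1}$. Moreover, $\wt f(\wt z^{\,v}_i)$ and
$\wt z^{\,v}_{i+1}$ lie in the same cell $Q^v_{i+1}$. Apply Lemma~\ref{moving} in
each of the $N^2$ open squares of $\T^2\setminus\pi(\Gamma)$, and extend by the
identity. This gives an area-preserving $C^\infty$ diffeomorphism $h$ of $\T^2$
with $h(f(z^v_i))=z^v_{i+1}$ for all these pairs. It has a lift $\wt h\in\Lifts$
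which fixes $\Gamma$ pointwise and maps each cell onto itself. Define
$\wt g=\wt h\circ\wt f$. Then
\[
\dist_{C^0}(\wt g,\wt f)\leq\sqrt2/N<\varepsilon .
\]

Since $\pi$ is injective on each cell, $\wt g(\wt z^{\,v}_i)=\wt z^{\,v}_{i+1}$.
Therefore $\wt g^{\,n_v}(\wt z^{\,v}_0)=\wt z^{\,v}_0+n_vv$, and
$v\in\rho(\wt g)$ for every $v\in V$. By Lemma~\ref{erasing} and
Theorem~\ref{convex},
\[
\rho(\wt f)\subset P\subset\rho(\wt g).
\]
Finally, $\wt g(Q)\cap Q'=\wt h\big(\wt f(Q)\cap Q'\big)$ for any cells $Q,Q'$.
So $\wt g$ has the same chains as $\wt f$, and hence the same polygon.
Lemma~\ref{erasing}, applied to $\wt g$, gives $\rho(\wt g)\subset P$. Thus
$\rho(\wt g)=P$.
\end{proof}

\subsection{The Endpoints of the Segment}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\wt g$ from Theorem~\ref{polygon}. The rational polygon $P=\rho(\wt g)$
contains $(0,0)$ and $(\alpha,\beta)$. Its boundary in $\R^2$, which is all of
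$P$ if $P$ is degenerate, is covered by lines $ax+by=c$ with $a,b,c\in\Z$ and
$(a,b)\neq(0,0)$. The totally irrational point $(\alpha,\beta)$ lies on no such
line. So $P$ contains an open disk $B$ centred at $(\alpha,\beta)$. As $P$ is
convex and contains $(0,0)$, it contains the open disk $tB$ for every
$t\in(0,1]$. Hence $t(\alpha,\beta)\in\Int\rho(\wt g)$ for every $t\in(0,1]$.
\end{proof}

\begin{Remark}
The polygon also shows what can obstruct the same conclusion at the origin. If
$(0,0)\notin\Int P$, choose a unit vector $w$ with $\langle w,u\rangle\leq0$ for
all $u\in P$. Then $\langle w,(\alpha,\beta)\rangle<0$, because $(\alpha,\beta)$
is an interior point, and~\eqref{deviation} gives
$\langle w,\wt f^n(\wt z)-\wt z\rangle\leq C$ for all $\wt z$ and all $n\geq1$.
So either the closed segment lies in $\Int\rho(\wt g)$, or $\wt f$ has bounded
deviation along some direction making an obtuse angle with $(\alpha,\beta)$.
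Compare Theorem~3.2 of~\cite{AL}.
\end{Remark}

\end{document}
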